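\documentclass{amsart}
\usepackage{amssymb}
\def\Q{{\mathbf Q}}
\def\Z{{\mathbf Z}}
\def\C{{\mathbf C}}
\def\R{{\mathbf R}}
\def\F{{\mathbf F}}
\def\OO{{\mathcal O}}
\def\PP{{\mathcal P}}
\def\X{{\mathcal X}}
\def\fa{{\mathfrak a}}
\def\fb{{\mathfrak b}}
\def\fA{{\mathfrak A}}
\def\Is{\mathrm{Isog}}
\def\End{\mathrm{End}}
\def\Aut{\mathrm{Aut}}
\def\Hom{\mathrm{Hom}}
\def\GL{\mathrm{GL}}
\def\SL{\mathrm{SL}}
\def\M{\mathrm{M}}
\def\re{\operatorname{Re}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{sect}[thm]{}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[Growth of isogeny classes]{Growth of isogeny classes of abelian varieties over function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
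\begin{document}
\begin{abstract}
Zarhin determined when the isogeny class of an abelian variety $X$ over a complex function field is infinite. We count the members of the class that admit an isogeny to $X$ of degree at most $T$. When they are weighted by their automorphism groups, we obtain an asymptotic formula with explicit exponents for every $X$. Without weights, an infinite class has $\gg T^{2/\dim X}$ such members, and this exponent is optimal. We prove an unweighted asymptotic formula under a condition on units, and show that no formula of that shape holds in general. We also give exact finiteness criteria for $\ell$-isogeny classes, for every prime $\ell$, and for polarized members of the class.

2020 Mathematics Subject Classification 14K02 (primary), 14D07, 11M41 (secondary)
\end{abstract}
\maketitle

\section{Introduction}
Let $X$ be an abelian variety of dimension $g>0$ over a field $K$. We denote by $\Is(X,K)$ its $K$-isogeny class, taken up to $K$-isomorphism, and by $\Is(X,K,\ell)$ the part reached by isogenies of $\ell$-power degree. A subscript $n$ restricts these sets to varieties that admit a $K$-polarization of degree $n$. For $Y\in\Is(X,K)$ let $\delta(Y)$ be the least degree of a $K$-isogeny $Y\to X$, and put
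\[N_X(T)=\#\{Y\in\Is(X,K)\mid\delta(Y)\le T\}.\]

Finiteness of such sets is the key step in Tate's approach to homomorphisms \cite{Tate}, and Faltings \cite{Faltings2} proved that $\Is(X,K)$ is finite when $K$ is finitely generated over $\Q$. This fails over the function field of a complex curve. There $B=\End_K(X)\otimes\Q$ lies in the centralizer $D$ of the monodromy representation, and Zarhin \cite[Th.~4.1]{Zarhin} proved that $\Is(X,K)$ is infinite exactly when $D\ne B$. In that case he showed that $\Is(X,K,\ell)$ is infinite whenever $D\otimes\Q_\ell$ is split. For principally polarized $X$ he deduced that $\Is_1(X^2,K,\ell)$ is infinite for almost all $\ell\equiv1\bmod4$. Later work on isogeny classes over function fields, such as \cite{Zarhin2,BST,GLP}, concerns finiteness in positive characteristic or the variation of heights. We know of no earlier general result on the growth of $N_X$.

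In this paper we make Zarhin's theorem quantitative. The field $K$ may be any finitely generated extension of $\C$. The simple factors $D_i$ of $D$ cut out factors $B_i$ of $B$ and isogeny factors $X_i$ of $X$. Suppose that $D\ne B$. Let $a$ be the maximum of $\dim_\Q D_i/(2\dim X_i)$ over the $i$ with $B_i\ne D_i$, and let $b$ be the number of these $i$ that attain it. Let $M_X(T)$ be the analogue of $N_X(T)$ in which $Y$ is counted with weight $[\Aut_K(X):\Aut_K(Y)]$, the index of two commensurable groups. Our main result, Theorem \ref{mass}, gives the following formula, with a power saving in the remainder.

{\sl For every $X$ with $D\ne B$ one has $M_X(T)\sim c\,T^a(\log T)^{b-1}$, where $c>0$.}

For the unweighted count there is a gap: either $\Is(X,K)$ is finite or $N_X(T)\gg T^{2/g}$. The exponent is optimal for every $g$, and it improves to $4/g$ if $X$ has no isotrivial factor (Theorem \ref{gap}). One would like to have $N_X(T)\sim c\,T^\alpha(\log T)^{\beta-1}$ for all $X$. We prove this, with $\alpha\in\Q$, when the centers of $B$ and $D$ have the same unit rank (Theorem \ref{regular}). We show that it is false in general (Theorem \ref{irregular}).

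We also determine exactly the primes $\ell$ for which $\Is(X,K,\ell)$ is infinite (Theorem \ref{ell}). We prove a criterion for polarized varieties (Theorem \ref{pol}), which removes the condition $\ell\equiv1\bmod4$ above.

As an illustration, let $X$ be the jacobian of $y^5=x(x-1)(x-t)$ over $\C(\sqrt[10]{t},\sqrt[10]{t-1})$, the main example of \cite{Zarhin}. Then
\[N_X(T)\sim c_1T,\qquad N_{X^2}(T)\sim c_2T^{1/2}\log T,\qquad N_{X^r}(T)\sim c_rT^{1/2}\quad(r\ge3).\]

Sections \ref{prelim} and \ref{monod} fix the notation and collect facts about monodromy. The theorems are stated in Section \ref{mr}. Section \ref{prim} parametrizes an isogeny class by lattices subject to local conditions. Sections \ref{zeta}--\ref{ellpol} contain the proofs. Section \ref{dim4} treats small dimensions and the extremal examples.

\section{Abelian varieties and counting functions}
\label{prelim}
Throughout, $K$ is finitely generated over $\C$. All homomorphisms and polarizations are defined over $K$, and the degree of a polarization is its degree as an isogeny. We put
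\[\OO=\End_K(X),\qquad B=\OO\otimes\Q,\qquad \Gamma=\OO^*.\]
We say that $X$ has {\sl trace zero} if over $\bar K$ it receives no non-zero homomorphism from a constant abelian variety. The ring of integers of a product $F$ of number fields is $O_F$. A prime or a place used as a subscript denotes completion. ``Almost all'' means all but finitely many.

Let $P$ be a set of primes. A $P$-isogeny is an isogeny whose degree has all its prime factors in $P$. We write $\Is(X,K,P)$ for the set of classes of those $Y$ that admit a $P$-isogeny to $X$, and $\delta_P(Y)$ for the least degree of one.

\begin{sect}{\bf Weights}.
For commensurable groups put $[G_1:G_2]=[G_1:G_1\cap G_2]/[G_2:G_1\cap G_2]$. The unit groups of any two orders of $B$ are commensurable, and $[\Gamma:u\Gamma u^{-1}]=1$ for every $u\in B^*$ by a theorem of Bartel and Lenstra \cite[Th.~1.2]{BL}. So, if $\phi:Y\to X$ is an isogeny, the number
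\[\mu(Y)=[\Gamma:\phi\,\Aut_K(Y)\phi^{-1}]\]
does not depend on $\phi$. We put $M_X(T)=\sum_{\delta(Y)\le T}\mu(Y)$. If $\Gamma$ is finite then $\mu(Y)=\#\Gamma/\#\Aut_K(Y)$. In general $\mu$ plays the role of the regulator in Siegel's mean value theorem for class numbers of indefinite binary forms \cite{Siegel}.
\end{sect}

\begin{defn}
Let $\alpha>0$ and let $\beta$ be a positive integer. A function of $T$ is {\sl regular of type} $(\alpha,\beta)$ if it equals $T^\alpha Q(\log T)+O(T^{\alpha-\eta})$, where $\eta>0$ and $Q$ is a polynomial of degree $\beta-1$ with positive leading coefficient.
\end{defn}

Dedekind zeta functions grow polynomially in vertical strips. Hence Landau's Tauberian theorem \cite[Th.~B]{PTZ} has the following special case.

\begin{lem}\label{taub}
Let $c_n\ge0$. Suppose that for large $\re s$
\[\sum_n c_nn^{-s}=h(s)\prod_{j=1}^r\zeta_{F_j}(k_js+l_j),\]
where $r\ge1$, the $F_j$ are number fields, $k_j>0$ and $l_j\in\R$. Let $\alpha=\max_j(1-l_j)/k_j$, attained $\beta$ times. Assume that $\alpha>0$, that $h$ is holomorphic and bounded in some half-plane $\re s>\alpha-\eta$ with $\eta>0$, and that $h(\alpha)\ne0$. Then $\sum_{n\le T}c_n$ is regular of type $(\alpha,\beta)$.
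\end{lem}

\section{Monodromy representations and lattices}
\label{monod}
Choose a smooth irreducible complex variety $S$ with function field $K$ over which $X$ extends to a polarized abelian scheme $\X$, and choose $o\in S(\C)$. Put $\Lambda=H_1(\X_o,\Z)$ and $V=\Lambda\otimes\Q$. Let $J$ be the complex structure on $V_\R$. Let $\psi$ be the Riemann form and $x\mapsto x'$ its adjoint involution on $\End(V)$. Let $R$ be the image of $\Z[\pi_1(S,o)]$ in $\End(\Lambda)$, and put $A=R\otimes\Q$ and $D=\End_A(V)$.

\begin{sect}{\bf Semisimplicity}.\label{ss}
By results of Deligne and Grothendieck \cite[4.2.6, 4.1.2, 4.1.3.2]{Deligne}, the algebras $A$ and $D$ are semisimple,
\[[J,D_\R]\subset D_\R,\qquad\text{and}\qquad B=\{x\in D\mid xJ=Jx\}.\]
A derivation of $D_\R$ kills the center. So the common center $E$ of $A$ and $D$ lies in the center $C$ of $B$. The involution preserves $A$, $D$, $B$ and $E$, and it is positive on $B$. Hence $E$ is a product of totally real or CM fields $E_i$, each stable under the involution.

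Let $V_i,A_i,D_i,B_i$ be the corresponding factors. Let $w_i$ and $m_i$ be the degrees of the central simple $E_i$-algebras $A_i$ and $D_i$. Then $\End_{E_i}(V_i)=A_i\otimes_{E_i}D_i$ and
\[2g_i:=\dim_\Q V_i=[E_i:\Q]\,m_iw_i.\]
We put $I=\{i\mid B_i\ne D_i\}$, so that $m_i\ge2$ for $i\in I$. We write $\rho_i$ for the number of infinite places of $E_i$. A superscript $\pm$ denotes the set of elements with $x'=\pm x$.

Suppose that a subgroup of finite index in $\pi_1(S,o)$ commutes with $J$ on $V_i$. It then preserves a lattice and the definite form $\psi(x,Jy)$, so the monodromy on $V_i$ is finite. The corresponding factor of $X$ is then isotrivial \cite[4.1.3.3]{Deligne}. This cannot happen if $X$ has trace zero.
\end{sect}

The next lemma follows the analysis in \cite[Sect.~4.4]{Deligne}.

\begin{lem}\label{hodge}
Let $i\in I$.
\begin{itemize}
\item[(i)] Either $[E_i:\Q]m_i\ge4\rho_i$, or else $E_i$ is totally real, $m_i=2$, and $B_i$ is $E_i$ or a CM quadratic extension of $E_i$.
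\item[(ii)] If $X$ has trace zero then $\rho_i\ge2$ and $w_i\ge2$, and $w_i$ is even when $E_i$ is totally real.
\item[(iii)] If $m_i=2$ and the involution of $D_i$ is of orthogonal type then $D_i^-\subset B_i$.
\end{itemize}
\end{lem}

\begin{proof}
Let $v$ be an infinite place of $E_i$ and $J_v$ the component of $J$ at $v$. Derivations of $D_v$ are inner, so $J_v=x\otimes1+1\otimes y$ with $x\in A_v$ and $y\in D_v$. Since $J_v$ is semisimple with at most two eigenvalues, one of $x,y$ is a scalar. Thus $J_v\in A_v$ or $J_v\in D_v$.

(i) The inequality holds if $E_i$ is a CM field, so let $E_i$ be totally real. For any $i\in I$ the operator $J$ does not commute with $D_i$, so there is a place $v$ with $J_v\in D_v\setminus A_v$. As $v$ is real and $J_v^2=-1$, the degree $m_i$ is even. If $m_i\ge4$ the inequality holds. If $m_i=2$ then $B_v\subset\R[J_v]\cong\C$. So $B_i$ is $E_i$ or a quadratic field extension that is not totally real. In the second case it is a CM field, because it has a positive involution.

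(ii) By \ref{ss} there is also a place $v'$ with $J_{v'}\in A_{v'}\setminus D_{v'}$. Hence $\rho_i\ge2$ and $w_i\ge2$, and $w_i$ is even if $v'$ is real.

(iii) Here $E_i$ is totally real and each $D_v^-$ is a real line. Since $J'=-J$, this line is stable under $[J,\cdot\,]$. The eigenvalues of that operator are purely imaginary, so it kills the line.
\end{proof}

\begin{sect}{\bf Lattices}.
An $R$-{\sl lattice} is an $R$-stable lattice $L\subset V$ of full rank. If $n\Lambda\subset L$ then $n^{-1}L/\Lambda$ is the fiber at $o$ of a finite \'etale subgroup scheme of $\X$. Let $X_L$ be the generic fiber of the quotient. Since $S$ is normal, every finite subgroup scheme of $X$ extends to a finite \'etale subgroup scheme of $\X$. So every member of $\Is(X,K)$ is some $X_L$ (compare \cite[Th.~6.1]{Zarhin}). We have
\[\Hom_K(X_L,X_{L'})=\{u\in B\mid uL\subset L'\}.\]
Such a $u$ is an isogeny if and only if $u\in B^*$, and then its degree is $[L':uL]$.

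We shall use the Jordan--Zassenhaus theorem \cite[Th.~26.4]{Reiner}: an order in a semisimple $\Q$-algebra has finitely many lattices of given rank, up to isomorphism.
\end{sect}

\section{Main results}
\label{mr}
If $D\ne B$ we put
\[a=\max_{i\in I}\frac{m_i}{w_i}=\max_{i\in I}\frac{\dim_\Q D_i}{2g_i},\qquad b=\#\Big\{i\in I\ \Big|\ \frac{m_i}{w_i}=a\Big\}.\]
Implied constants may depend on $X$.

\begin{thm}\label{mass}
If $D=B$ then $\Is(X,K)$ is finite. If $D\ne B$ then $M_X$ is regular of type $(a,b)$.
\end{thm}

\begin{thm}\label{gap}
Suppose that $D\ne B$.
\begin{itemize}
\item[(i)] We have $T^{2/g}\ll N_X(T)\ll T^a(\log T)^{b-1}$. If $X$ has trace zero then $N_X(T)\gg T^{4/g}$.
\item[(ii)] For every $g$ there is an example with $N_X(T)\sim cT^{2/g}$. For every $g$ divisible by $4$ there is an example of trace zero with $N_X(T)\sim cT^{4/g}$. In both cases $K$ may be taken of transcendence degree one.
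\end{itemize}
\end{thm}

\begin{thm}\label{regular}
Suppose that $D\ne B$ and that $O_C^*$ and $O_E^*$ have the same rank. Then $N_X$ is regular of some type $(\alpha,\beta)$ with $\alpha\in\Q$. If, in addition, for all $i\in I$ every simple factor of $B_i$ is a field or a totally definite quaternion algebra, then $(\alpha,\beta)=(a,b)$.
\end{thm}

The condition on units cannot be removed. Let $Y_1,Y_2,\dots$ be pairwise non-isogenous complex abelian surfaces with endomorphism ring $\Z[\sqrt3]$; very general points of a Hilbert modular surface provide them. View $X^{(k)}=Y_1\times\dots\times Y_k$ as a constant abelian variety over $K$.

\begin{thm}\label{irregular}
There is a number $\sigma\in(1/2,1]$ such that for all $k\ge1$
\[\limsup_{T\to\infty}\frac{\log N_{X^{(k)}}(T)}{\log T}=4k-1+\sigma.\]
For all $k$ with at most one exception, there is no $\alpha$ with $N_{X^{(k)}}(T)=T^\alpha(\log T)^{O(1)}$. If $\sigma=1$ then there is no exception.
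\end{thm}

Let us call a finite place $\lambda$ of $E$ {\sl active} if $B_\lambda\ne D_\lambda$ and $D_\lambda$ is not a division algebra.

\begin{thm}\label{ell}
Let $\ell$ be any prime. The set $\Is(X,K,\ell)$ is infinite if and only if some place above $\ell$ is active. The series $\sum_{Y\in\Is(X,K,\ell)}\delta_\ell(Y)^{-s}$ is always a rational function of $\ell^{-s}$.
\end{thm}

\begin{thm}\label{pol}
Let $n_0$ be the degree of the chosen polarization of $X$.
\begin{itemize}
\item[(i)] If $D^-\not\subset B$ then $\Is_{n_0}(X,K,\ell)$ is infinite for almost all $\ell$.
\item[(ii)] If $D^-\subset B$ then $\Is_n(X,K)$ is finite for every $n$.
\end{itemize}
\end{thm}

The inclusion $D^-\subset B$ is Faltings' condition for rigidity of the polarized family. For principal polarizations over curves, (ii) can also be obtained from his finiteness theorem for rigid families \cite{Faltings0}.

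\begin{cor}\label{square}
If $X$ is principally polarized and $D\ne B$ then $\Is_1(X^2,K,\ell)$ is infinite for almost all $\ell$.
\end{cor}

\begin{proof}
Take $x\in D\setminus B$. The matrix $\left(\begin{smallmatrix}0&x\\-x'&0\end{smallmatrix}\right)$ lies in $\M_2(D)^-$ but not in $\M_2(B)$. Apply Theorem \ref{pol}(i) to $X^2$.
\end{proof}

\begin{rem}
Two questions are left open. In Theorem \ref{regular} the pair $(\alpha,\beta)$ is read off from a resolution of singularities. It can differ from $(a,b)$ (Theorem \ref{powers}), and we have no closed formula for it in general. When the unit ranks differ, we do not determine the exponent of $N_X$; see Remark \ref{smooth} for the value of $\sigma$.
\end{rem}

\section{Primitive lattices}
\label{prim}
The least degree of an isogeny is not in general a product of local minima. It becomes a product of local indices once the $\OO$-module $\Hom_K(Y,X)$ is fixed. For an $R$-lattice $L$ put
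\[\fa(L)=\{u\in B\mid uL\subset\Lambda\}=\Hom_K(X_L,X).\]
This is a left $\OO$-lattice of full rank in $B$. Its formation commutes with completion, and $\fa(uL)=\fa(L)u^{-1}$ for $u\in B^*$.

Let $\fa\subset B$ be a left $\OO$-lattice containing $1$. Let $\PP_{\fa,p}$ be the set of $R_p$-lattices $L_p\subset V_p$ with $\fa(L_p)=\fa_p$. All of them lie in $\Lambda_p$. Given $P$, let $\PP_\fa$ be the set of $R$-lattices $L$ with $L_p\in\PP_{\fa,p}$ for $p\in P$ and $L_p=\Lambda_p$ for $p\notin P$. It is the restricted product of the sets $\PP_{\fa,p}$, $p\in P$. The members of $\PP_\OO$ are called {\sl primitive}. Finally, put $\Gamma_\fa=\{u\in B^*\mid\fa u=\fa\}$. This is the unit group of an order of $B$.

\begin{prop}\label{param}
There is a finite set $\fA$ of such lattices $\fa$, containing $\OO$, for which every $\PP_\fa$ is non-empty and $\Gamma_\fa$-stable and $L\mapsto X_L$ induces a bijection
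\[\coprod_{\fa\in\fA}\Gamma_\fa\backslash\PP_\fa\longrightarrow\Is(X,K,P).\]
Moreover, for $L\in\PP_\fa$,
\[\delta_P(X_L)=[\Lambda:L],\qquad \mu(X_L)=[\Gamma:\Gamma_\fa]\cdot\#(\Gamma_\fa L).\]
\end{prop}

\begin{proof}
Consider the $R$-lattices $L$ with $L_p=\Lambda_p$ for all $p\notin P$. Let $G$ be the group of $u\in B^*$ that lie in $\OO_p^*$ for all $p\notin P$. Then $\Is(X,K,P)$ is the set of $G$-orbits on these lattices. The $P$-isogenies $X_L\to X$ are the elements $u\in G\cap\fa(L)$, and $u$ has degree $|\det u|\,[\Lambda:L]$.

An isomorphism of $\OO$-modules $\fa(L)\to\fa(L')$ is right multiplication by some $u\in B^*$. Both modules equal $\OO_p$ at $p\notin P$, so $u\in G$. By the Jordan--Zassenhaus theorem the lattices $\fa(L)$ form finitely many $G$-orbits.

Choose a representative $\fa(L)$ of each orbit, taking $L=\Lambda$ for the orbit of $\OO$. After replacing $L$ by $uL$, where $u$ is a $P$-isogeny of least degree, we have $1\in\fa(L)$ and $|\det|\ge1$ on $G\cap\fa(L)$. Let $\fA$ be the set of these representatives. Every $G$-orbit of lattices meets exactly one $\PP_\fa$, and it meets it in one $\Gamma_\fa$-orbit.

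The normalization concerns only $\fa$. So for every $L\in\PP_\fa$ the element $1$ is a $P$-isogeny of least degree. Finally, $\Aut_K(X_L)$ is the stabilizer of $L$ in $\Gamma_\fa$, which gives the formula for $\mu$.
\end{proof}

\section{Zeta functions of isogeny classes}
\label{zeta}
Put
\[Z_{\fa,p}(s)=\sum_{L\in\PP_{\fa,p}}[\Lambda_p:L]^{-s},\qquad a_0=\max_{i\in I}\frac{m_i-1}{w_i}<a,\]
the second definition being made when $I\ne\emptyset$.

\begin{sect}{\bf Hey's formula}.\label{hey}
Let $Q$ be a central simple algebra of degree $n$ and index $d$ over a $p$-adic field whose residue field has $q$ elements. Let $\mathcal M\subset Q$ be a maximal order. Two $\mathcal M$-lattices spanning the same $Q$-module are isomorphic, and their endomorphism rings are maximal orders \cite[Sect.~17, 18]{Reiner}. In particular, one-sided ideals are principal. Hey's formula (see \cite{BR}) states that
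\[\sum_{u\mathcal M\subset\mathcal M}|\mathrm{Nrd}\,u|^z=\prod_{t=0}^{n/d-1}(1-q^{td-z})^{-1}\qquad(\re z>n-d),\]
the sum being over right ideals of finite index. If $Q$ acts on a space of dimension $nv$ over its center, then $u$ scales Haar measure on that space by $|\mathrm{Nrd}\,u|^v$.

Let $\lambda$ be a finite place of $E_i$, and let $\Lambda'_\lambda\subset V_\lambda$ be a lattice over a maximal order of $A_\lambda$. Its sublattices over that order are the $u\Lambda'_\lambda$, with $u\in D_\lambda^*$ in its endomorphism ring. So the series counting them by index is Hey's product for $D_\lambda$ at $z=w_is$. It converges for $\re s>(m_i-1)/w_i$.
\end{sect}

\begin{lem}\label{bad}
Let $p$ be any prime. If no place above $p$ is active then $\PP_{\fa,p}$ is finite. Otherwise $Z_{\fa,p}(s)$ converges for $\re s>a_0$.
\end{lem}

\begin{proof}
Choose a maximal order $R'\supset R$ of $A$ and a positive integer $c$ with $cR'\subset R$. For $L\in\PP_{\fa,p}$ put $L'=R'L\subset\Lambda':=R'\Lambda_p$. Then $cL'\subset L\subset L'$. So $L\mapsto L'$ has fibers of bounded size, and $[\Lambda_p:L]\asymp[\Lambda':L']$. We have $L'=\bigoplus_{\lambda\mid p}L'_\lambda$. By \ref{hey}, it suffices to show that $L'_\lambda$ takes finitely many values when $\lambda$ is not active.

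For such $\lambda$ the group $B_\lambda^*$ has finitely many orbits on the $R'_\lambda$-lattices in $V_\lambda$. Indeed, $D_\lambda^*$ is transitive on them, and $D_\lambda^*/E_\lambda^*$ is compact if $D_\lambda$ is a division algebra. Since $c\fa_p\subset\fa(L')\subset\fa_p$, the lattice
\[\fb(L'_\lambda):=\{u\in B_\lambda\mid uL'_\lambda\subset\Lambda_p\}=\fa(L')\cap B_\lambda\]
takes finitely many values. Now $\fb(uL'_\lambda)=\fb(L'_\lambda)u^{-1}$. So the members of one $B_\lambda^*$-orbit with a given value $\fb$ form one orbit of the compact group $\{u\mid\fb u=\fb\}$. Such an orbit is finite.
\end{proof}

From here to the end of Section \ref{irr}, $P$ is the set of all primes. Call $p$, and the places above it, {\sl good} if $R_p$ and $\OO_p$ are maximal orders, $D_p$ and $B_p$ are products of matrix algebras over fields, and $\fa_p=\OO_p$ for all $\fa\in\fA$. Almost all $p$ are good. For good $p$ we have $\PP_{\fa,p}=\prod_{\lambda\mid p}\PP_\lambda$, where $\PP_\lambda$ consists of the $R_\lambda$-lattices $L\subset V_\lambda$ with $\fa(L)=\OO_\lambda$.

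Let $Q$ be a simple factor of $D$ or of $B$, with center $F$ and degree $n$, and write $\dim_FQV=nv$. Put
\[\zeta_Q(s)=\prod_{t=0}^{n-1}\zeta_F(vs-t).\]
Let $\zeta_{B_i}$ be the product of the $\zeta_Q$ over the simple factors of $B_i$. For $Q=D_i$ we have $(n,v)=(m_i,w_i)$. If $i\in I$ then $B_i\otimes_{E_i}\C$ is a proper semisimple subalgebra of $\M_{m_i}(\C)$, acting on $\C^{w_i}\otimes\C^{m_i}$. Hence
\begin{equation}\label{nv}
n\le m_i-1\quad\text{and}\quad w_i\mid v\qquad\text{for every simple factor of }B_i,\ i\in I.
\end{equation}

\begin{lem}\label{good}
Let $\lambda$ be a good place of $E_i$, of norm $q$. Then $\sum_{L\in\PP_\lambda}[\Lambda_\lambda:L]^{-s}$ is the Euler factor of $\zeta_{D_i}(s)/\zeta_{B_i}(s)$ at $\lambda$. If $i\notin I$ then $\PP_\lambda=\{\Lambda_\lambda\}$. If $i\in I$ then $\PP_\lambda$ contains a lattice of index $q^{w_i}$.
\end{lem}

\begin{proof}
Let $L\subset\Lambda_\lambda$ be any $R_\lambda$-lattice. Then $\fa(L)$ is principal and contains $1$. So $\fa(L)=\OO_\lambda u^{-1}$ with $u\in\OO_\lambda$, and the right ideal $u\OO_\lambda$ is determined by $L$. For fixed $u$, the map $L\mapsto u^{-1}L$ is a bijection from the set of these $L$ onto $\PP_\lambda$. Therefore
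\[\sum_{L\subset\Lambda_\lambda}[\Lambda_\lambda:L]^{-s}=\sum_{u\OO_\lambda}[\Lambda_\lambda:u\Lambda_\lambda]^{-s}\cdot\sum_{L\in\PP_\lambda}[\Lambda_\lambda:L]^{-s}.\]
By \ref{hey}, the first two sums are the Euler factors of $\zeta_{D_i}$ and $\zeta_{B_i}$. This proves the first two assertions.

Let $i\in I$. By \eqref{nv}, both factors are power series in $q^{-w_is}$. The linear coefficient of the first is $(q^{m_i}-1)/(q-1)$. That of the second is at most $\sum_j(q^{n_j}-1)/(q-1)$, where the $n_j$ are the degrees of the simple factors of $B_\lambda$. Since $\sum n_j\le m_i$ and each $n_j<m_i$, the second is strictly smaller.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mass}]
If $D=B$ then no place is active. Lemmas \ref{bad} and \ref{good} show that every $\PP_\fa$ is finite.

Let $D\ne B$. By Proposition \ref{param} and the same lemmas,
\[\sum_Y\mu(Y)\delta(Y)^{-s}=\sum_{\fa\in\fA}[\Gamma:\Gamma_\fa]\prod_pZ_{\fa,p}(s)=h_0(s)\prod_{i\in I}\frac{\zeta_{D_i}(s)}{\zeta_{B_i}(s)}.\]
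Here $h_0$ involves only the finitely many primes that are not good. It is a Dirichlet series that converges absolutely for $\re s>a_0$ and is positive for real $s>a_0$. By \eqref{nv}, each $1/\zeta_{B_i}$ has the same two properties. So do the factors $\zeta_{E_i}(w_is-t)$ with $t\le m_i-2$. Hence the series equals
\[h(s)\prod_{i\in I}\zeta_{E_i}(w_is-m_i+1),\]
where $h$ again has these properties. Apply Lemma \ref{taub}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{gap}(i)]
By Proposition \ref{param} the weights are bounded below. So $N_X\ll M_X$, which gives the upper bound.

Fix $i\in I$. By Lemma \ref{hodge}(ii), both lower bounds follow from
\begin{equation}\label{lower}
N_X(T)\gg T^{2\rho_i/g_i}.
\end{equation}
Let $\mathcal Q$ be the set of primitive lattices that differ from $\Lambda$ only at good places of $E_i$. By Lemma \ref{good}, for every squarefree product $\mathfrak n$ of such places there is $L\in\mathcal Q$ of index $(\mathrm N\mathfrak n)^{w_i}$ that differs from $\Lambda$ exactly at the divisors of $\mathfrak n$. Different $\mathfrak n$ give different $\Gamma$-orbits, so $N_X(T)\gg T^{1/w_i}$. This implies \eqref{lower} if $[E_i:\Q]m_i\ge4\rho_i$.

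Otherwise we are in the second case of Lemma \ref{hodge}(i), and $g_i=\rho_iw_i$. The group $\Gamma$ acts on $\mathcal Q$ through the finite group $O_{B_i}^*/O_{E_i}^*$. By Lemmas \ref{good} and \ref{taub}, $\mathcal Q$ has $\gg T^{2/w_i}$ members of index at most $T$. This again gives \eqref{lower}.
\end{proof}

Part (ii) of Theorem \ref{gap} is proved in Example \ref{sharp}.

\section{Regular isogeny classes}
\label{reg}
We now have to count orbits. We express their number by $p$-adic integrals through Burnside's lemma, as du Sautoy \cite{dS} did for conjugacy classes. The resulting Euler products are treated by the method of du Sautoy and Grunewald \cite{dSG}.

\begin{proof}[Proof of Theorem \ref{regular}]
{\bf Step 1}. {\sl Reduction to Euler products}. Let $H$ be the product of the $\Q$-groups $\SL_1(Q)$, where $Q$ runs through the simple factors of $B$ that are neither fields nor totally definite quaternion algebras. Fix $\fa\in\fA$ and put $H_p=\{h\in H(\Q_p)\mid\fa_ph=\fa_p\}$. By strong approximation \cite[Th.~7.12]{PR}, the group $\Gamma_\fa\cap H(\Q)$ is dense in $\prod_pH_p$. The central subgroup $(R\cap E)^*$ of $\Gamma_\fa$ fixes every $R$-lattice. Put
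\[\Gamma^0=(\Gamma_\fa\cap H(\Q))\cdot(R\cap E)^*.\]
This is a normal subgroup of $\Gamma_\fa$, and $\Gamma^0\backslash\PP_\fa$ is the restricted product of the sets $H_p\backslash\PP_{\fa,p}$.

The quotient $\Phi=\Gamma_\fa/\Gamma^0$ is finite. Indeed, consider the reduced norm $\Gamma_\fa\to O_C^*$. Its kernel contains $\Gamma_\fa\cap H(\Q)$ with finite index, because the omitted groups $\SL_1(Q)$ are compact over $\R$. The image of $(R\cap E)^*$ has finite index in $O_C^*$ by the hypothesis on ranks.

For $\gamma\in\Gamma_\fa$ let $Z_p^\gamma(s)$ be the sum of $[\Lambda_p:L]^{-s}$ over the $\gamma$-stable orbits $H_pL\subset\PP_{\fa,p}$. Burnside's lemma for $\Phi$ gives
\begin{equation}\label{burn}
\sum_{L\in\Gamma_\fa\backslash\PP_\fa}[\Lambda:L]^{-s}=\frac1{\#\Phi}\sum_{\gamma\in\Phi}\prod_pZ_p^\gamma(s).
\end{equation}
We shall show that the counting function of each product is bounded, or regular with rational $\alpha$. Since $N_X$ is unbounded, the first assertion will follow. We may assume that no factor $Z_p^\gamma$ is identically zero.

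{\bf Step 2}. {\sl An integral}. Let $\Omega_p$ be the set of $x\in\End(\Lambda_p)$ for which $u\mapsto ux$ maps $\fa_p$ into $\End(\Lambda_p)$ and is injective modulo $p$. It is compact and open. An invertible $x\in\End(V_p)$ lies in $\Omega_p$ if and only if $x\Lambda_p\in\PP_{\fa,p}$.

Let $U$ be the open subvariety of the affine space $\End(V)$ on which the linear map $u\mapsto ux$ from $B$ has full rank. Then $\Omega_p\subset U(\Q_p)$. After choosing integral models we have $\Omega_p=U(\Z_p)$ and $H_p=H(\Z_p)$ for almost all $p$.

Let $\xi_1,\dots,\xi_r$ be a basis of $R$. On $H\times\GL(V)$ put
\[f=\det x,\qquad\theta(h,x)=(x^{-1}\xi_1x,\dots,x^{-1}\xi_rx,\ x^{-1}\gamma hx).\]
Integrality of $\theta(h,x)$ means that $x\Lambda_p$ is stable under $R$ and fixed by $\gamma h$. Let $\Sigma_p$ be the set of $(h,x)\in H_p\times\Omega_p$ with $f\ne0$ and $\theta(h,x)$ integral.

The number of $\gamma$-stable $H_p$-orbits of given index is the average over $h\in H_p$ of the number of lattices of that index fixed by $\gamma h$. The set of $x$ with $x\Lambda_p=L$ has additive measure proportional to $[\Lambda_p:L]^{-2g}$. Let $\omega$ be the product of invariant volume forms on $H$ and $\End(V)$. Then
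\begin{equation}\label{int}
Z_p^\gamma(s)=c_p\int_{\Sigma_p}|f|^{s-2g}\,|\omega|,\qquad c_p>0.
\end{equation}

{\bf Step 3}. {\sl Resolution}. Let $W_0$ be the closure of the graph of $\theta$ in $H\times U\times\End(V)^{r+1}$. By Hironaka's theorem there is a proper morphism $W\to W_0$ over $\Q$, an isomorphism over $\{f\ne0\}$, such that $W$ is smooth and $\{f=0\}$ is a normal crossings divisor with smooth $\Q$-irreducible components $\Delta_j$. The variety $W$ is geometrically irreducible. On $W$ write
\[\mathrm{div}(f)=\sum k_j\Delta_j,\qquad\mathrm{div}(\omega)=\sum(\nu_j-1)\Delta_j,\qquad z_j(s)=k_j(s-2g)+\nu_j.\]
Up to a null set, $\Sigma_p$ is the preimage of $H_p\times\Omega_p\times\End(\Lambda_p)^{r+1}$ in $W(\Q_p)$. By properness this preimage is compact, and it equals $W(\Z_p)$ for almost all $p$.

If there are no $\Delta_j$ then $|f|$ is bounded below on each $\Sigma_p$ and equals $1$ for almost all $p$. The product is then a finite sum. Otherwise put
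\[\alpha=\max_j\Big(2g+\frac{1-\nu_j}{k_j}\Big)\in\Q.\]
There is $\eta>0$ such that $\re z_j(s)>3/4$ for all $j$ when $\re s>\alpha-\eta$. In local coordinates the integrand of \eqref{int} is a constant times a product of terms $|y_j|^{z_j(s)-1}$. By compactness, $Z_p^\gamma(s)$ converges in this half-plane for {\sl every} $p$.

{\bf Step 4}. {\sl The Euler product}. For a set $\Xi$ of indices let $n_\Xi(p)$ be the number of points of $W(\F_p)$ that lie on $\Delta_j$ exactly for $j\in\Xi$. For almost all $p$, integration over residue discs gives Denef's formula \cite{Denef}:
\[Z_p^\gamma(s)=\sum_\Xi\frac{n_\Xi(p)}{n_\emptyset(p)}\prod_{j\in\Xi}\frac{p-1}{p^{z_j(s)}-1}.\]
The normalization is forced, because the locus $|f|=1$ corresponds to the single lattice $\Lambda_p$.

Let $F_j$ be the field of constants of $\Delta_j$, and $t_j(p)$ the number of its primes of degree one above $p$. By the Lang--Weil estimates, uniformly for $\re s>\alpha-\eta$,
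\[Z_p^\gamma(s)=1+\sum_jt_j(p)p^{-z_j(s)}+O(p^{-5/4}).\]
Hence $\prod_pZ_p^\gamma(s)=h(s)\prod_j\zeta_{F_j}(z_j(s))$, where $h$ is an absolutely convergent product, bounded in this half-plane, and $h(\alpha)>0$.

It remains to see that $\alpha>0$. For large $p$ with some $t_j(p)>0$, the factor $Z_p^\gamma$ is a non-constant power series in $p^{-s}$ with non-negative integer coefficients and constant term $1$. Its value at $\alpha$ is $1+O(1/p)<2$. So $\alpha>0$, and Lemma \ref{taub} applies.

{\bf Step 5}. {\sl The explicit case}. Under the additional hypothesis $H$ acts trivially on $V_i$ for $i\in I$. By Lemma \ref{good}, $Z_p^1=Z_{\fa,p}$ for good $p$. For the other $p$ the series $Z_p^1$ is non-zero and converges for $\re s>a_0$, by Lemma \ref{bad}. As in the proof of Theorem \ref{mass}, the term $\gamma=1$ of \eqref{burn} has type $(a,b)$. It dominates the other terms coefficientwise.
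\end{proof}

\begin{rem}\label{type}
The proof shows that the type of $N_X$ is given by the position and order of the rightmost pole of $\prod_pZ_p^1(s)$, from which any finite set of factors may be omitted.
\end{rem}

\section{Irregular isogeny classes}
\label{irr}
In this section $O=\Z[\sqrt3]$ and $n$ is always squarefree. The ring $O$ is principal, with fundamental unit $\varepsilon=2+\sqrt3$. Let $e(n)$ be the order of $\varepsilon$ in $(O/n)^*/(\Z/n)^*$. Thus $e(n)\mid d$ if and only if $n$ divides the coefficient of $\sqrt3$ in $\varepsilon^d$, a positive integer less than $4^d$. We have $e(n)\le n^2$. For $p>3$, the number $e(p)$ divides $p-1$ if $p\equiv\pm1\bmod12$, and $p+1$ otherwise.

Put $S_k(T)=\sum_{n\le T}e(n)^{-k}$, and let $\sigma_k$ be the abscissa of convergence of $\sum e(n)^{-k}n^{-s}$. For $s>\sigma_k$,
\begin{equation}\label{Pi}
\Pi_d(s):=\prod_{e(p)\mid d}(1+p^{-s})=\sum_{e(n)\mid d}n^{-s}\ll_s d^k.
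\end{equation}
Series of this kind are studied in \cite{MRS}. The use of primes with smooth $p-1$ below goes back to Erd\H os \cite{Erdos}; compare also \cite{Pomerance}.

\begin{lem}\label{orders}
\begin{itemize}
\item[(i)] $1/2<\sigma_k\le1$ for all $k\ge1$.
\item[(ii)] The number $\sigma=\sigma_k$ does not depend on $k\ge1$.
\item[(iii)] Suppose that $S_j(T)\ll T^\sigma(\log T)^c$ for some integer $j\ge0$ and some $c$. Then $S_k(T)\ll T^\sigma(\log T)^{-r}$ for all $k>j$ and all $r$.
\end{itemize}
\end{lem}

\begin{proof}
(i) The upper bound is clear. Let $\epsilon>0$ be small, and put $\kappa=1/2-\epsilon$. We first show that there are $\gg x/\log x$ primes $p\le x$ with $p\equiv1\bmod12$ for which $p-1$ has no prime factor above $x^\kappa$.

Consider the pairs of primes $(q,p)$ with $x^{\kappa-\epsilon}\le q\le x^\kappa$, $p\le x$ and $p\equiv1\bmod12q$. By the Bombieri--Vinogradov theorem there are at least $\epsilon x/(2\log x)$ of them for large $x$. If $p-1$ has a prime factor $q'>x^\kappa$ then $p=qhq'+1$ with $h\le x^{3\epsilon}$. For given $q$ and $h$, the upper bound sieve for prime pairs \cite{HR} leaves $O(x/(\varphi(qh)\log^2x))$ choices of $q'$. In total these are $O(\epsilon^2x/\log x)$ pairs, with an absolute constant. Each $p$ occurs in at most two pairs, so the claim holds for small $\epsilon$.

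For all these $p$ the order $e(p)$ divides $d=\prod_{q\le x^\kappa}q^{\lfloor\log x/\log q\rfloor}$, and $\log d\ll x^\kappa$. If $s>\max(\sigma_k,0)$ then \eqref{Pi} gives
\[x^{1-s}/\log x\ll\log\Pi_d(s)\ll x^\kappa.\]
Hence $\sigma_k\ge1-\kappa>1/2$.

(ii) Clearly $\sigma_k\le\sigma_1$. Let $s'>s>\sigma_k$. Separating the primes up to $y$, we get
\[\log\Pi_d(s')\le y+2y^{s-s'}\log\Pi_d(s)\]
for every $y\ge1$. Together with \eqref{Pi} this gives $\Pi_d(s')\ll_\epsilon d^\epsilon$ for every $\epsilon>0$. So
\[\sum_ne(n)^{-1}n^{-s'-4\epsilon}\le\sum_ne(n)^{-1-2\epsilon}n^{-s'}\le\sum_dd^{-1-2\epsilon}\Pi_d(s')<\infty.\]
Thus $\sigma_1\le\sigma_k$.

(iii) There are at most $2d$ primes with $e(p)=d$, and those above $3$ are congruent to $\pm1$ modulo $d$. So $O(\sqrt y)$ of them lie below $y$, uniformly in $d$. Fix $s$ with $1/2<s<\sigma$. Then $\log\Pi_d(s)\ll\tau(d)$, where $\tau$ is the divisor function. For fixed $t$ and $d\le(\log T)^t$ we have $\tau(d)=o(\log T)$. Therefore
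\[\#\{n\le T\mid e(n)\le(\log T)^t\}\le T^s\sum_{d\le(\log T)^t}\Pi_d(s)=T^{s+o(1)}.\]
It follows that $S_k(T)\le T^{s+o(1)}+(\log T)^{-t}S_j(T)$. Take $t$ large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{irregular}]
Let $X=X^{(k)}$ and $m=4k$. Here $R=\Z$, $\OO=O^k$ and $\Lambda\cong\OO^2$. As $O$ is principal, $\fA=\{\OO\}$. So $N_X(T)$ is the sum of $1/\#(\Gamma L)$ over the primitive $L$ of index at most $T$. A sublattice that is not primitive lies in some $u\Lambda\subsetneq\Lambda$ with $u\in\OO$, and $[\Lambda:u\Lambda]$ is a square. Hence sublattices of squarefree index are primitive.

Call $L$ {\sl generic at} $p$ if $L_p$ is the kernel of an element of $\Hom(\Lambda_p,\F_p)\cong(\OO/p)^2$ whose annihilator in $\OO/p$ is zero. The proportion of such elements is at least $(1-p^{-2})^{2k}$. So the number of $L$ of index $n$ that are generic at all $p\mid n$ is $\gg n^{m-1}$ and $\ll n^{m-1}\log2n$.

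The stabilizer of such an $L$ in $\Gamma$ consists of the units congruent to a rational integer modulo $n$. Taking norms shows that $\varepsilon^{2e(n)}\equiv1\bmod n$. Hence
\[e(n)^k\le\#(\Gamma L)\le(4e(n))^k.\]

Every sublattice is an intersection $L'\cap L''$ of sublattices of coprime indices, where $L'$ is as above and $L''$ is generic at no prime. Its orbit is at least as large as that of $L'$. There are $O(p^{m-3})$ non-generic sublattices of index $p$, and $O(p^{t(m-1)})$ sublattices of index $p^t$. So $\sum_{L''}[\Lambda:L'']^{-s}$ converges for $s>m-1/2$. With $G(T)=\sum_{n\le T}n^{m-1}e(n)^{-k}$ we obtain
\begin{equation}\label{sandwich}
G(T)\ll N_X(T)\ll\log T\sum_{L''}G\big(T/[\Lambda:L'']\big).
\end{equation}
Since $m-1+\sigma>m-1/2$, this proves the formula for the upper limit.

Suppose that the hypothesis of Lemma \ref{orders}(iii) holds for some $j$, and let $k>j$. Use $G(T)\le T^{m-1}S_k(T)$, and split the sum in \eqref{sandwich} at index $\sqrt T$. This gives
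\[N_{X^{(k)}}(T)\ll T^{4k-1+\sigma}(\log T)^{-r}\qquad\text{for every }r.\]
In view of the upper limit, $N_{X^{(k)}}(T)$ is not of the form $T^\alpha(\log T)^{O(1)}$.

Now suppose that $N_{X^{(j)}}$ is of that form. Then $\alpha=4j-1+\sigma$. The left inequality in \eqref{sandwich}, applied on dyadic intervals, gives the hypothesis of Lemma \ref{orders}(iii) for $j$. So there is at most one such $j$. If $\sigma=1$ then the hypothesis holds for $j=0$, and there is none.
\end{proof}

\begin{rem}\label{smooth}
The proof of Lemma \ref{orders}(i) gives $\sigma=1$ if, for every $\kappa>0$, there are $x^{1-o(1)}$ primes $p\le x$ with $p\equiv\pm1\bmod12$ and no prime factor of $p-1$ above $x^\kappa$. Without the congruence this is a theorem of the recent preprint \cite{OpenAI}. A version for $p\equiv11\bmod24$, which would suffice, is contained in \cite[Prop.~3.1]{Williams}. Granting it, a single abelian surface already gives a counterexample. We have not checked these preprints, and none of our theorems depends on them.
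\end{rem}

\section{$\ell$-isogenies and polarizations}
\label{ellpol}
The following lemma replaces the limit argument of Tate used in \cite[Sect.~8]{Zarhin}. It has the advantage of being compatible with polarizations.

\begin{lem}\label{unip}
Let $x\in D_\ell\setminus B_\ell$ be nilpotent. For $k\ge0$ let $L(k)$ be the $R$-lattice that equals $\exp(\ell^{-k}x)\Lambda_\ell$ at $\ell$ and $\Lambda_p$ at all $p\ne\ell$. Then each isomorphism class contains $X_{L(k)}$ for only finitely many $k$.
\end{lem}

\begin{proof}
The semisimple algebra $B_\ell$ equals its double centralizer in $\End(V_\ell)$. So some $y\in\End(V_\ell)$ commutes with $B_\ell$ but not with $x$. Suppose that $L(k)\in B^*L(k_0)$ for infinitely many $k$. Scale $y$ so that it preserves $L(k_0)_\ell$. It then preserves all these $L(k)_\ell$. Thus the non-constant polynomial $t\mapsto\exp(-tx)\,y\exp(tx)$ takes values in $\End(\Lambda_\ell)$ at infinitely many of the points $t=\ell^{-k}$. This is impossible, since $|t|_\ell\to\infty$.
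\end{proof}

\begin{proof}[Proof of Theorem \ref{ell}]
Apply Proposition \ref{param} with $P=\{\ell\}$. If no place above $\ell$ is active then $\Is(X,K,\ell)$ is finite by Lemma \ref{bad}. If $\lambda\mid\ell$ is active then $D_\lambda$ is a matrix algebra of size at least two over a division algebra. It is generated by its nilpotent elements, so one of them lies outside $B_\lambda$. Apply Lemma \ref{unip}.

For the last assertion, fix $\fa\in\fA$. The closure $\bar\Gamma_\fa$ of $\Gamma_\fa$ in $\GL(V_\ell)$ is a compact $\ell$-adic Lie group with the same orbits on $\PP_{\fa,\ell}$. These orbits are counted by \eqref{int} with $\gamma=1$, and with $\bar\Gamma_\fa$ and its Haar measure in place of $H_\ell$. Cut $\bar\Gamma_\fa\times\Omega_\ell$ into finitely many analytic charts $\Z_\ell^n$ on which the measure is a multiple of the standard one. In each chart the domain is given by $f\ne0$ and finitely many inequalities $|\phi|\le|f|$, where $f$ and $\phi$ are convergent power series. By the theorem of Denef and van den Dries \cite{DvdD}, the integral of $|f|^s$ over such a domain is a rational function of $\ell^{-s}$.
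\end{proof}

\begin{proof}[Proof of Theorem \ref{pol}]
Over $E_i^+$, the Lie algebra $D_i^-$ is a form of $\mathfrak{gl}_{m_i}$, $\mathfrak{sp}_{m_i}$ or $\mathfrak{so}_{m_i}$.

(i) Choose $i$ with $D_i^-\not\subset B_i$. Lemma \ref{hodge}(iii) excludes $\mathfrak{so}_2$. So $D_i^-=E_i^-\oplus\mathfrak s$, where $\mathfrak s$ is semisimple and $\mathfrak s\not\subset B$. For almost all $\ell$ the algebra $\mathfrak s\otimes\Q_\ell$ is quasi-split \cite[Th.~6.7]{PR}, and hence generated by nilpotent elements. One of them, $x$, lies outside $B_\ell$. The operators $\exp(tx)$ preserve $\psi$. So $\psi$ is integral on the lattices $L(k)$ of Lemma \ref{unip}, with the same discriminant as on $\Lambda$. It defines a polarization of degree $n_0$ on each $X_{L(k)}$.

(ii) Let $i\in I$. Outside the case $\mathfrak{so}_2$, the set $D_i^-$ generates $D_i$ as an $E_i$-algebra. So we are in that case, and $B_i=E_i\oplus D_i^-$. By Lemma \ref{hodge}(i) it is a maximal subfield of $D_i$.

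Suppose that $X_L$ has a polarization of degree $n$. Its Riemann form is $\psi(u\,\cdot,\cdot)$ with $u\in B^+$, and the dual lattice satisfies $nL^\vee\subset L\subset L^\vee$. Since $B_i^+=E_i$, the adjoint of $x\in D_i$ for this form is still $x'$. Put $\mathcal D=\{x\in D_i\mid xL\subset L\}$. If $x\in\mathcal D$ then $x'$ preserves $L^\vee$, so $nx'\in\mathcal D$. Hence
\[2n\mathcal D\subset\mathcal D^+\oplus\mathcal D^-\subset\mathcal D.\]
The form $\mathrm{tr}_V(xy)$ is integral and non-degenerate on $\mathcal D$, and $D_i^+$ is orthogonal to $D_i^-$. The discriminant of $\mathcal D$ depends only on the isomorphism class of the $R$-module $L$. By the Jordan--Zassenhaus theorem it is bounded. So the discriminant of $\mathcal D^-$ is bounded, and $(R\cap E_i)\oplus\mathcal D^-$ has bounded index in $O_{B_i}$.

Let $\tilde R$ be the ring generated by $R$ and the $O_{B_i}$, $i\in I$. We have shown that $c\tilde RL\subset L$ for a positive integer $c$ independent of $L$. Now $\tilde R$ is an order in the semisimple algebra $\prod_{i\notin I}A_i\times\prod_{i\in I}A_i\otimes_{E_i}B_i$, whose centralizer in $\End(V)$ is $B$. By the Jordan--Zassenhaus theorem the lattices $\tilde RL$ form finitely many $B^*$-orbits. Hence so do the lattices $L$.
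\end{proof}

\section{Abelian fourfolds and extremal examples}
\label{dim4}

\begin{thm}\label{seven}
Suppose that $X$ has trace zero, $g\le7$, and $\Is(X,K)$ is infinite. Then $N_X(T)=cT+O(T^{1-\eta})$ with $c,\eta>0$, and $\Is_n(X,K)$ is finite for every $n$.
\end{thm}

\begin{proof}
Let $i\in I$. By Lemma \ref{hodge}(ii), $[E_i:\Q]m_i\le7<4\rho_i$. So we are in the second case of Lemma \ref{hodge}(i), and $g_i=\rho_iw_i\le7$ with $w_i$ even. Thus $m_i=w_i=2$ and $g_i\ge4$. Hence $I=\{i\}$, and Theorem \ref{regular} applies with $(\alpha,\beta)=(a,b)=(1,1)$.

Since $\psi$ is alternating, exactly one of the involutions of $A_i$ and $D_i$ is orthogonal. Suppose it is that of $A_i$. Then each $A_v^-$ is a real line normalized by the monodromy. As $J_v$ lies in $A_v^-$ or in $D_v$, the monodromy conjugates $J_v$ to $\pm J_v$. This is excluded by \ref{ss}. So $D^-\subset B$ by Lemma \ref{hodge}(iii), and Theorem \ref{pol}(ii) applies.
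\end{proof}

Rigidity in these dimensions is due to Saito \cite{Saito}. It shows that the square in Corollary \ref{square} is needed.

For $g=4$ the proof shows that $D$ is a quaternion algebra over a real quadratic field $E$ and that $B$ is a CM quadratic extension of $E$ (compare \cite[Th.~10.1]{Zarhin}). By \cite[Ex.~10.6]{Zarhin}, the jacobian mentioned in the Introduction satisfies the hypotheses.

\begin{thm}\label{powers}
Let $X$ be a fourfold of trace zero with infinite isogeny class. Then $N_{X^r}$ is regular of type $(1,1)$ for $r=1$, of type $(1/2,2)$ for $r=2$, and of type $(1/2,1)$ for $r\ge3$. On the other hand, $M_{X^r}$ has type $(r,1)$.
\end{thm}

\begin{proof}
For $X^r$ we have $m=2r$ and $w=2$, which gives the last assertion. The first part of Theorem \ref{regular} applies, with $H=\SL_r(B)$.

Let $\lambda$ be a good place of $E$ of norm $q$, unramified in $B$. Put $O=O_{E,\lambda}$ and $\tilde O=O_{B,\lambda}=O\oplus O\vartheta$. Since $R_\lambda\cong\M_2(O)$, Morita equivalence identifies the set $\PP_\lambda$ for $X^r$ with the set of $O$-lattices $L\subset\tilde O^r$ such that $\tilde OL=\tilde O^r$. The index of the original lattice is $[\tilde O^r:L]^2$.

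Such an $L$ contains an $\tilde O$-basis of $\tilde O^r$. (In the split case, use that two subspaces of $L/\lambda L$ of equal dimension have a common complement.) In this basis $L=O^r\oplus\vartheta L_1$ with $L_1\subset O^r$. By the elementary divisor theorem, the $\GL_r(\tilde O)$-orbits have unique representatives
\[\bigoplus_{j=1}^r(O+\lambda^{c_j}\tilde O),\qquad0\le c_1\le\dots\le c_r,\]
of index $q^{c_1+\dots+c_r}$.

The matrices in the stabilizer have entries in $O+\lambda^{c_1}\tilde O$, and their determinants fill out the unit group of this ring. For $c_1>0$ the orbit therefore splits into $q^{c_1}(1-\chi(\lambda)/q)$ orbits of $\SL_r(\tilde O)$, where $\chi$ is the character of $B/E$. For $c_1=0$ it does not split. Summing over the $c_j$, we find that up to finitely many factors
\[\prod_pZ_p^1(s)=\frac{\zeta_E(2rs-1)}{L(2rs,\chi)}\prod_{j=1}^{r-1}\zeta_E(2js).\]
Now use Remark \ref{type}.
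\end{proof}

\begin{ex}\label{sharp}
We prove Theorem \ref{gap}(ii). Let $K$ have transcendence degree one. Let $X$ be either a constant elliptic curve or a fourfold as in Theorem \ref{powers}. Then $m=2$, and $w=1$ or $w=2$ respectively. In both cases $B$ is a field with the same unit rank as $E$. The algebra $D$, and hence $A$, does not change under finite extensions of $K$. For the fourfold this holds because the inequality $D\ne B$ persists and forces $\dim_\Q D=8$.

By the Riemann existence theorem, $K$ has a Galois extension $K'$ with group $\mathfrak S_{k+1}$. Let $\mathcal L\cong\Z^k$ be the standard absolutely irreducible representation of this group, and let $Y$ be the corresponding twist of $X^k=X\otimes\mathcal L$. Its monodromy representation is $V\otimes\mathcal L$.

The monodromy over $K'$ spans $A\otimes1$, so the monodromy over $K$ spans $A\otimes\M_k(\Q)$. Thus $Y$ has the same algebras $D$ and $B$ as $X$, while $w$ is multiplied by $k$. By Theorem \ref{regular}, $N_Y(T)\sim cT^{2/(kw)}$. In the first case $\dim Y=k$ and the exponent is $2/\dim Y$. In the second case $Y$ has trace zero and dimension $4k$, and the exponent is $4/\dim Y$.
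\end{ex}

\begin{thebibliography}{99}
\bibitem{BST} B. Bakker, A. N. Shankar, J. Tsimerman, Finiteness of function field-valued points on exceptional Shimura varieties, arXiv:2511.18206.
\bibitem{BL} A. Bartel, H. W. Lenstra Jr., Commensurability of automorphism groups, Compos. Math. 153 (2017) 323--346.
\bibitem{BR} C. J. Bushnell, I. Reiner, Zeta functions of arithmetic orders and Solomon's conjectures, Math. Z. 173 (1980) 135--161.
\bibitem{Deligne} P. Deligne, Th\'eorie de Hodge II, Publ. Math. IHES 40 (1971) 5--58.
\bibitem{Denef} J. Denef, On the degree of Igusa's local zeta function, Amer. J. Math. 109 (1987) 991--1008.
\bibitem{DvdD} J. Denef, L. van den Dries, $p$-adic and real subanalytic sets, Ann. of Math. 128 (1988) 79--138.
\bibitem{dS} M. du Sautoy, Counting conjugacy classes, Bull. London Math. Soc. 37 (2005) 37--44.
\bibitem{dSG} M. du Sautoy, F. Grunewald, Analytic properties of zeta functions and subgroup growth, Ann. of Math. 152 (2000) 793--833.
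\bibitem{Erdos} P. Erd\H os, On the normal number of prime factors of $p-1$ and some related problems concerning Euler's $\varphi$-function, Quart. J. Math. 6 (1935) 205--213.
\bibitem{Faltings0} G. Faltings, Arakelov's theorem for abelian varieties, Invent. Math. 73 (1983) 337--347.
\bibitem{Faltings2} G. Faltings, Complements to Mordell, in: G. Faltings, G. W\"ustholz et al., Rational points, third edition (Vieweg, Braunschweig, 1992).
\bibitem{GLP} R. Griffon, S. Le Fourn, F. Pazuki, Variation of height in an isogeny class over a function field, Doc. Math. (2026), arXiv:2503.14318.
\bibitem{HR} H. Halberstam, H.-E. Richert, Sieve methods (Academic Press, London, 1974).
\bibitem{Williams} Infinitely many Williams numbers, preprint, arXiv:2612.38104.
\bibitem{MRS} M. R. Murty, M. Rosen, J. H. Silverman, Variations on a theme of Romanoff, Internat. J. Math. 7 (1996) 373--391.
\bibitem{OpenAI} OpenAI, Weighted dilation graphs, smooth shifted primes and totient fibers, preprint (2026), github.com/openai/math.
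\bibitem{PTZ} L. B. Pierce, C. L. Turnage-Butterbaugh, A. Zaman, A guide to Tauberian theorems for arithmetic applications, arXiv:2504.16233.
\bibitem{PR} V. Platonov, A. Rapinchuk, Algebraic groups and number theory (Academic Press, Boston, 1994).
\bibitem{Pomerance} C. Pomerance, Popular values of Euler's function, Mathematika 27 (1980) 84--89.
\bibitem{Reiner} I. Reiner, Maximal orders (Academic Press, London, 1975).
\bibitem{Saito} M.-H. Saito, Classification of nonrigid families of abelian varieties, Tohoku Math. J. 45 (1993) 159--189.
\bibitem{Siegel} C. L. Siegel, The average measure of quadratic forms with given determinant and signature, Ann. of Math. 45 (1944) 667--685.
\bibitem{Tate} J. Tate, Endomorphisms of abelian varieties over finite fields, Invent. Math. 2 (1966) 134--144.
\bibitem{Zarhin} Yu. G. Zarhin, Isogeny classes of abelian varieties over function fields, Proc. London Math. Soc. 96 (2008) 312--334; numbering as in arXiv:math/0504523.
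\bibitem{Zarhin2} Yu. G. Zarhin, Abelian varieties over fields of finite characteristic, arXiv:1301.5594.
\end{thebibliography}
\end{document}
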